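\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Determinant of the Dirichlet Laplacian on a hyperbolic cone: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of Kalvin's formula for the determinant of the Friedrichs Dirichlet Laplacian on a $2$-dimensional hyperbolic cone of arbitrary angle and radius. It uses separation of variables and an exact identity for a Riccati equation.
\end{abstract}

\section{Introduction and main result}\label{S1}

The purpose of this paper is to derive the spectral determinant of a hyperbolic cone by one-variable calculus. Such cones surround the elliptic points of hyperbolic orbifolds, and their determinants enter the Riemann-Roch isometry of Freixas i Montplet and von Pippich~\cite{F-P}. The explicit formula is due to Kalvin~\cite{Kalvin}, who used it to correct the small radius asymptotics of~\cite[Theorem 2.5]{F-P}.

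Kalvin's proof starts from the determinant on a spindle~\cite{SZ}. It then applies BFK gluing formulas~\cite{BFK} in the presence of conical points, the Polyakov-Alvarez formula~\cite{Alvarez}, the known determinants on the sphere, hemisphere and disk~\cite{Weisberger}, singular heat trace asymptotics~\cite{BS}, and analytic continuation in the curvature. A second derivation~\cite[Section 3.3]{KalvinPA} uses an anomaly formula for conical metrics, which in turn rests on gluing and on Spreafico's computation for the flat cone~\cite{Spreafico}. We need none of these results, and no previously computed determinant. Besides textbook analysis and standard facts on the gamma, Riemann and Hurwitz functions, we use only two classical representations of the Legendre function, stated in~\eqref{u}.

Let $a>0$ and $\eta>0$. The hyperbolic cone of angle $2\pi a$ and radius $\eta$ carries the metric
$$
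m_a=dr^2+a^2\sinh^2 r\,d\theta^2,\qquad 0\leq r\leq\eta,\quad \theta\in\mathbb R/2\pi\mathbb Z.
$$
We write $\Delta$ for the Friedrichs extension of its Laplacian with the Dirichlet condition at $r=\eta$. This operator has positive discrete spectrum. Its zeta function $\zeta(s)$ is the sum of the $(-s)$-th powers of the eigenvalues, and $\log\det\Delta=-\zeta'(0)$. The Barnes double zeta function $\zeta_B(s;a,1,1)$ is the meromorphic continuation of $\sum_{m,n\geq0}(am+n+1)^{-s}$ from $\Re s>2$.

\begin{theorem}[Kalvin~\cite{Kalvin}]\label{main}
For all $a>0$ and $\eta>0$ the function $\zeta(s)$ continues analytically to $s=0$, and
\begin{equation}\label{star}
\begin{aligned}
\log\det\Delta={}&-\frac16\Bigl(a+\frac1a\Bigr)\log\tanh\frac\eta2+\frac{3-8\cosh\eta}{12}\,a-2\zeta_B'(0;a,1,1)\\
&-\frac16\Bigl(a+3+\frac1a\Bigr)\log a-\frac12\log2\pi .
\end{aligned}
\end{equation}
\end{theorem}

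The general plan of our proof is a known one: separate variables, subtract three WKB terms from each mode, and sum these terms by means of the Riemann zeta function. It goes back to Barvinsky, Kamenshchik and Karmazin~\cite{BKK} and to Bordag, Kirsten and Dowker~\cite{BKD}. It was applied to flat cones in~\cite{BKD,Spreafico}, to spherical caps in~\cite{FF}, and to shrinking orbifold cones in~\cite{F-P}; see also~\cite{LV} for a general theory of such sums. Our Mellin transforms are essentially those of Jeffres, Kirsten and Lu~\cite{JKL}, who use the Riccati form of the WKB method on surfaces of revolution without a vertex.

The delicate point in this plan is uniform control of the remainder. What we add is a short way to obtain it. The remainder is given by the exact formula~\eqref{E}, and it is bounded by a first order linear differential equation, with no appeal to uniform asymptotic expansions of special functions. The analytic continuation of $\zeta(s)$ comes out of the same argument.

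In Section~\ref{S2} we study the individual Fourier modes. In Section~\ref{S3} we sum over them and prove Theorem~\ref{main}. The closing Remark~\ref{disk} checks the result for $a=1$.

\section{Preliminaries: Fourier modes}\label{S2}

The constants $C$ and the constants implied in $O(\cdot)$ depend only on $a$ and $\eta$, unless $\nu$ and $\lambda$ are held fixed. Put
$$
f=\sinh r,\qquad c=\cosh r,\qquad t=\log\tanh\frac r2\in(-\infty,T],\qquad T=\log\tanh\frac\eta2 .
$$
A dot stands for $d/dt=f\,d/dr$. Thus $\dot f=cf$, $\dot c=f^2$, and $m_a=f^2(dt^2+a^2d\theta^2)$. On the mode $e^{in\theta}$ the operator $\Delta$ acts as
$$
L_\nu=f^{-2}(-\partial_t^2+\nu^2),\qquad \nu=|n|/a,
$$
in $L^2((-\infty,T),f^2dt)$. Its form domain consists of the functions that vanish at $T$ and have finite energy $\int(|\dot u|^2+\nu^2|u|^2)\,dt$, since the vertex has zero capacity. Denote the eigenvalues of $L_\nu$ by $\lambda_{\nu,j}$. Throughout, $\nu\in\{0,1/a,2/a,\dots\}$.

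The equation $(L_\nu+\lambda)u=0$, that is $\ddot u=(\nu^2+\lambda f^2)u$, is Legendre's equation in the variable $c$. With $k^2=\lambda+\frac14$, it has the solution $u=\Gamma(1+\nu)P^{-\nu}_{k-1/2}(c)$. The hypergeometric and Mehler-Dirichlet representations~\cite[8.702 and 8.715.1]{GR} of this function read
\begin{equation}\label{u}
\begin{aligned}
u&=e^{\nu t}\,{}_2F_1\Bigl(\tfrac12-k,\tfrac12+k;1+\nu;-\sinh^2\tfrac r2\Bigr)\\
&=\frac{\Gamma(1+\nu)}{\sqrt{2\pi}\,\Gamma(\nu+\frac12)f^{\nu}}\int_{-r}^{r}e^{k\tau}(c-\cosh\tau)^{\nu-\frac12}\,d\tau .
\end{aligned}
\end{equation}
We set $F_\nu(\lambda)=e^{-\nu T}u(T)$.

\begin{lemma}\label{LI}
We have $F_\nu(\lambda)=\prod_j(1+\lambda/\lambda_{\nu,j})$. For large $\mu>0$ and $0\leq\nu\leq\mu^{1/4}$,
\begin{equation}\label{Fas}
\begin{aligned}
\log F_\nu(\mu^2)={}&\mu\eta-\bigl(\nu+\tfrac12\bigr)\log\mu-\nu T+\log\Gamma(1+\nu)\\
&-\tfrac12\log(2\pi\sinh\eta)+O\bigl((1+\nu)^2/\mu\bigr).
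\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\nu$ and $\lambda$ we have $u=e^{\nu t}(1+O(e^{2t}))$ as $t\to-\infty$, and this may be differentiated. So $u$ has finite energy. An independent solution grows like $e^{-\nu t}$, or like $t$ if $\nu=0$, and has infinite energy. Hence the zeros of $F_\nu$ are the numbers $-\lambda_{\nu,j}$. They are simple, because at a zero Green's identity gives $-\dot u(T)\,\partial_\lambda u(T)=\int f^2u^2dt>0$. By~\eqref{u}, $F_\nu$ is entire of order at most $\frac12$ and $F_\nu(0)=1$. Hadamard's theorem gives the product.

Now take $r=\eta$ and $\tau=\eta-\sigma$ in~\eqref{u}. Write $\cosh\eta-\cosh\tau=\sigma h(\sigma)\sinh\eta$, so that $1-C\sigma\leq h\leq1$ by Taylor's formula. Then
$$
F_\nu(\mu^2)=\frac{\Gamma(1+\nu)\,e^{k\eta-\nu T}}{k^{\nu+\frac12}\sqrt{2\pi\sinh\eta}}\,J,\qquad
J=\int_0^{2\eta}h^{\nu-\frac12}\,\frac{k^{\nu+\frac12}\sigma^{\nu-\frac12}e^{-k\sigma}}{\Gamma(\nu+\frac12)}\,d\sigma .
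$$
The fraction in $J$ is a probability density on $(0,\infty)$ with mean $(\nu+\frac12)/k$. For $\nu\geq\frac12$ the factor $h^{\nu-\frac12}$, extended by zero to $\sigma>2\eta$, lies between $1-C(1+\nu)\sigma$ and $1$. Hence $J=1+O((1+\nu)^2/k)$. For the finitely many $\nu<\frac12$ the same estimate follows from Watson's lemma. Since $k=\mu+O(1/\mu)$, we obtain~\eqref{Fas}.
\end{proof}

For $\nu>0$ and $\lambda\geq0$ let
$$
q=\sqrt{\nu^2+\lambda f^2},\qquad w=\frac{\dot q}{2q}=\frac c2\Bigl(1-\frac{\nu^2}{q^2}\Bigr).
$$
We define the WKB approximation $W_\nu$ and its error $E_\nu=\log F_\nu-W_\nu$ by
\begin{equation}\label{W}
W_\nu(\lambda)=\int_{-\infty}^T\Bigl(q-\nu+\frac{w^2}{2q}\Bigr)dt+\Bigl[\frac{w}{2q}-\frac12\log\frac q\nu\Bigr]_{t=T}.
\end{equation}

\begin{lemma}\label{LII}
For all $\nu\geq1/a$ and $\lambda>0$ we have $\log F_\nu(\lambda)\leq C\lambda/\nu$ and $|E_\nu(\lambda)|\leq C/\nu^2$.
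\end{lemma}

\begin{proof}
Since $\ddot u=q^2u$, both $u$ and $\dot u$ are positive. The function $p=\dot u/u>0$ satisfies
$$
\dot p+p^2=q^2,\qquad p(-\infty)=\nu,\qquad \log F_\nu(\lambda)=\int_{-\infty}^T(p-\nu)\,dt .
$$
Put $\delta=p-q$ and $z=\delta+w$. The Riccati equation gives
\begin{equation}\label{lin}
\dot\delta+(p+q)\delta=-2qw,\qquad \dot z+(p+q)z=\dot w+w\delta .
\end{equation}
If $x$ is a bounded solution of $\dot x+(p+q)x=y$, then $x(t)$ is an average of the values of $y/(p+q)$ on $(-\infty,t]$. Indeed, by variation of constants, the weight is $d_\tau\exp\bigl(-\int_\tau^t(p+q)\bigr)$, which is positive and has total mass $1$.

We have $0<w\leq C$ and $\dot w/w=f^2/c+2c\nu^2/q^2\in(0,C]$. In particular $w$ is increasing. The two equations in~\eqref{lin} therefore yield, in turn,
$$
-2w\leq\delta\leq0,\qquad |z|\leq Cw/\nu .
$$
Thus $p-\nu\leq q-\nu\leq\lambda f^2/(2\nu)$, which proves the first assertion.

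The first equation in~\eqref{lin} also shows that $\frac d{dt}\bigl(-\frac{\delta}{2q}\bigr)=z+\frac{z^2-w^2}{2q}$. As $p=q-w+z$ and $-\delta=w-z$, this means that
$$
p-\nu=q-\nu-w+\frac{w^2-z^2}{2q}+\frac d{dt}\Bigl(\frac{w-z}{2q}\Bigr).
$$
Integrating and comparing with~\eqref{W}, we find
\begin{equation}\label{E}
E_\nu(\lambda)=-\frac{z}{2q}\Big|_{t=T}-\int_{-\infty}^T\frac{z^2}{2q}\,dt .
\end{equation}
The first term is $O(\nu^{-2})$. The second is $O(\nu^{-3})$, because $z^2\leq Cw/\nu^2$ and $\int (w/q)\,dt=\int\dot q/(2q^2)\,dt\leq1/(2\nu)$.
\end{proof}

It turns out that $E_\nu(\lambda)$ tends, as $\lambda\to+\infty$, to the remainder in Stirling's formula,
$$
R(\nu)=\log\Gamma(1+\nu)-\bigl(\nu+\tfrac12\bigr)\log\nu+\nu-\tfrac12\log2\pi-\frac1{12\nu}=O(\nu^{-3}).
$$

\begin{lemma}\label{LIII}
Let $S=\sum_{n\geq1}R(n/a)$. Then $\sum_{n\geq1}E_{n/a}(\lambda)=S+O(\lambda^{-1/8})$ as $\lambda\to+\infty$.
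\end{lemma}

\begin{proof}
Let $\lambda=\mu^2$ and $1/a\leq\nu\leq\mu^{1/4}$. We have
$$
\int_{-\infty}^T(q-\nu)\,dt=\Bigl[\mu\log\frac{\mu c+q}{\mu+\nu}-\nu\log\frac{q+\nu c}{\nu(1+c)}\Bigr]_{t=T},
$$
since the two logarithms vanish at $t=-\infty$ and have derivatives $\mu f^2/q$ and $1-\nu/q$. In the variable $\rho=\mu f$ we have $0\leq c-1\leq\rho^2/\mu^2$, and so
$$
\int_{-\infty}^T\frac{w^2}{2q}\,dt=\int_0^{\mu\sinh\eta}\frac{c\rho^3\,d\rho}{8(\nu^2+\rho^2)^{5/2}}=\frac1{12\nu}+O(1/\mu).
$$
Inserting $q(T)=\mu\sinh\eta+O(\nu^2/\mu)$ into~\eqref{W} now gives
$$
W_\nu(\mu^2)=\mu\eta-\nu-\bigl(\nu+\tfrac12\bigr)\log\frac\mu\nu-\nu T-\tfrac12\log\sinh\eta+\frac1{12\nu}+O(\nu^2/\mu).
$$
By~\eqref{Fas} it follows that $E_\nu-R(\nu)=O(\nu^2/\mu)$. For $\nu>\mu^{1/4}$ we use instead $E_\nu-R(\nu)=O(\nu^{-2})$, from Lemma~\ref{LII}. Each of the two ranges contributes $O(\mu^{-1/4})$ to the sum.
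\end{proof}

\section{From Fourier modes to the cone}\label{S3}

Before proving Theorem~\ref{main} we express $S$ through the Barnes function. Below $\zeta_R$ and $\zeta_H$ are the Riemann and Hurwitz zeta functions, and $\gamma$ is Euler's constant. Recall that $\zeta_R(-1)=-\frac1{12}$, $\zeta_R(0)=-\frac12$, $\zeta_R'(0)=-\frac12\log2\pi$, and $s\zeta_R(1+s)=1+\gamma s+O(s^2)$.

\begin{lemma}\label{LIV}
We have
$$
\zeta_B'(0;a,1,1)=S+\frac{1-12\zeta_R'(-1)}{12a}+\frac{a\gamma}{12}-\frac14\log2\pi .
$$
\end{lemma}

\begin{proof}
By the Euler-Maclaurin formula,
$$
\zeta_H(s,\nu)=\frac{\nu^{1-s}}{s-1}+\frac{\nu^{-s}}2+\frac{s\nu^{-s-1}}{12}+s\,\varrho(s,\nu),
$$
where $\varrho$ is holomorphic for $\Re s>-2$ and bounded by a multiple of $\nu^{-\Re s-2}$, locally uniformly in $s$. Lerch's formula $\zeta_H'(0,\nu)=\log\Gamma(\nu)-\frac12\log2\pi$ gives $\varrho(0,\nu)=R(\nu)$. Since $\zeta_B(s;a,1,1)=a^{-s}\sum_{n\geq1}\zeta_H(s,n/a)$ for $\Re s>2$, we get
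$$
\zeta_B(s;a,1,1)=\frac{\zeta_R(s-1)}{a(s-1)}+\frac{\zeta_R(s)}2+\frac{as\,\zeta_R(s+1)}{12}+sa^{-s}\sum_{n\geq1}\varrho(s,n/a).
$$
The last series is holomorphic for $\Re s>-1$. Differentiate at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a function $G(\lambda)$ and $1<\Re s<2$ put
$$
\widehat G(\lambda)=G(\lambda)-G(0)-G'(0)\lambda,\qquad
\M[G]=\frac{s\sin\pi s}{\pi}\int_0^\infty\widehat G(\lambda)\,\lambda^{-s-1}d\lambda .
$$
Two integrations by parts and Euler's beta integral give, for $x>0$ and $b>-1$,
\begin{equation}\label{beta}
\M[\log(x+\lambda)]=x^{-s},\qquad \M[(x+\lambda)^{-b}]=-\frac{\Gamma(s+b)}{\Gamma(s)\Gamma(b)}\,x^{-s-b}.
\end{equation}
In both cases $\widehat G$ has constant sign, so these formulas at real $s$ also control absolute convergence. This justifies the interchanges of sums and integrals below.

For $\nu>0$, Lemmas~\ref{LI} and~\ref{LII} give $\sum_j\lambda_{\nu,j}^{-1}=F_\nu'(0)\leq C/\nu$, while the quadratic form gives $\lambda_{\nu,j}\geq\nu^2/\sinh^2\eta$. Hence the series for $\zeta(s)$ converges absolutely for $\Re s>1$. By Lemma~\ref{LI} and~\eqref{beta},
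\begin{equation}\label{split}
\zeta(s)=\sum_{n\in\mathbb Z}\M[\log F_{|n|/a}]=Z_1(s)+Z_2(s),
\end{equation}
where $Z_1=2\sum_{n\geq1}\M[W_{n/a}]$ and $Z_2=\M[\log F_0]+2\sum_{n\geq1}\M[E_{n/a}]$.

\medskip\noindent\emph{The explicit part $Z_1$.}
Let $g(s)=\Gamma(s+\frac12)/(\sqrt\pi\,\Gamma(s))$. We apply~\eqref{beta} with $x=\nu^2/f^2$ to $q$, to $\log q$, and to
$$
\frac w{2q}=\frac c4\Bigl(\frac1q-\frac{\nu^2}{q^3}\Bigr),\qquad
\frac{w^2}{2q}=\frac{c^2}8\Bigl(\frac1q-\frac{2\nu^2}{q^3}+\frac{\nu^4}{q^5}\Bigr).
$$
The four transforms are $(f/\nu)^{2s}$ multiplied, respectively, by
$$
\frac{\nu g(s)}{2s-1},\qquad \frac12,\qquad \frac{s\,c\,g(s)}{2\nu},\qquad \frac{s(1-s)\,c^2g(s)}{6\nu}.
$$
We substitute them into~\eqref{W}, use $c^2=1+f^2$, and sum over $\nu=n/a$. The result is
\begin{equation}\label{Z1}
Z_1(s)=\frac{2A(s)}{2s-1}\,a^{2s-1}\zeta_R(2s-1)-\frac{(a\sinh\eta)^{2s}}2\,\zeta_R(2s)+2B(s)\,a^{2s+1}\zeta_R(2s+1),
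\end{equation}
where $A(s)=g(s)\int_{-\infty}^Tf^{2s}dt$ and
$$
B(s)=\frac s2\,g(s)\cosh\eta\,\sinh^{2s}\eta+\frac{s(1-s)}6\Bigl(A(s)+g(s)\int_{-\infty}^Tf^{2s+2}dt\Bigr).
$$
Since $f=2e^t/(1-e^{2t})$, the integral $\int_{-\infty}^Tf^{2s}dt$ equals $(2e^T)^{2s}/(2s)$ plus a function that is holomorphic for $\Re s>-1$ and vanishes at $s=0$. So $Z_1$ is meromorphic for $\Re s>-1$. Using $g(s)=s-2s^2\log2+O(s^3)$ and $\int_{-\infty}^Tf^2dt=\cosh\eta-1$, we find
$$
A(s)=\frac12+sT+O(s^2),\qquad B(s)=\frac s{12}+s^2\Bigl(\frac T6+\frac{8\cosh\eta-3}{12}\Bigr)+O(s^3).
$$
The three terms in~\eqref{Z1} are therefore regular at $s=0$, and their derivatives add up to
\begin{equation}\label{dZ1}
\begin{aligned}
Z_1'(0)={}&\frac{T+\log a+1-12\zeta_R'(-1)}{6a}+\frac12\log(2\pi a\sinh\eta)\\
&+\frac a6\,(T+\log a+\gamma)+\frac{8\cosh\eta-3}{12}\,a .
\end{aligned}
\end{equation}

\medskip\noindent\emph{The remainder $Z_2$.}
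The sums of integrals defining $\zeta$ and $Z_1$ converge absolutely for $1<\Re s<2$, and hence so does the one defining $Z_2$. In particular $\sum_n\widehat E_{n/a}(\lambda)$ converges for almost every $\lambda$. As $E_\nu(0)=0$ and $\sum_nE_{n/a}(\lambda)$ converges by Lemma~\ref{LII}, the number $\beta=F_0'(0)+2\sum_{n\geq1}E_{n/a}'(0)$ is finite. Thus
$$
Z_2(s)=\frac{s\sin\pi s}\pi\int_0^\infty H(\lambda)\lambda^{-s-1}d\lambda,\qquad H=\log F_0+2\sum_{n\geq1}E_{n/a}-\beta\lambda ,
$$
and the integral over $(0,1)$ is holomorphic for $\Re s<2$. By~\eqref{Fas} with $\nu=0$ and Lemma~\ref{LIII},
$$
H(\lambda)=-\beta\lambda+\eta\sqrt\lambda-\tfrac14\log\lambda+\kappa+O(\lambda^{-1/8}),\qquad \kappa=2S-\tfrac12\log(2\pi\sinh\eta),
$$
as $\lambda\to+\infty$. The integral over $(1,\infty)$ is therefore
$$
-\frac\beta{s-1}+\frac\eta{s-\frac12}-\frac1{4s^2}+\frac\kappa s
$$
plus a function holomorphic for $\Re s>-\frac18$. It follows that $Z_2$ is meromorphic in $-\frac18<\Re s<2$ and that $Z_2(s)=-\frac14+\kappa s+O(s^2)$ near $s=0$.

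\medskip
By~\eqref{split}, $\zeta$ is regular at $s=0$ and $\zeta'(0)=Z_1'(0)+\kappa$. We use~\eqref{dZ1} and eliminate $S$ by Lemma~\ref{LIV}. The terms with $\gamma$, $\zeta_R'(-1)$ and $\log\sinh\eta$ cancel, and we are left with
$$
\zeta'(0)=2\zeta_B'(0;a,1,1)+\frac16\Bigl(a+\frac1a\Bigr)(T+\log a)+\frac12\log(2\pi a)+\frac{8\cosh\eta-3}{12}\,a .
$$
Since $T=\log\tanh\frac\eta2$, this is~\eqref{star}.
\end{proof}

\begin{remark}\label{disk}
At $s=0$ the terms in~\eqref{Z1} take the values $\frac1{12a}$, $\frac14$ and $\frac a{12}$. The proof thus also gives $\zeta(0)=\frac1{12}(a+\frac1a)$, in agreement with~\cite[Lemma 3.1]{Kalvin}. For $a=1$ we have $\zeta_B(s;1,1,1)=\zeta_R(s-1)$, and~\eqref{star} gives
$$
\log\det\Delta=-\frac13\log\frac\eta2-\frac5{12}-2\zeta_R'(-1)-\frac12\log2\pi+O(\eta^2),\qquad\eta\to0^+ .
$$
Up to the error term, this is Weisberger's value~\cite{Weisberger} for the flat disk of radius $\eta$.
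\end{remark}

\end{document}
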